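\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\title[Almost positive knots]{A short proof that $s=2g_{4}=2g_{3}$ for almost positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-positive knot is almost positive if one of its diagrams has a single negative crossing.
Tagami proved that the Rasmussen invariant of such a knot is twice its $4$-genus and twice its $3$-genus.
We give a short proof of this theorem and of the formula for the common value.
We show that the knot has a diagram which, after some positive crossings are smoothed, consists of disjoint circles and one more circle lying over them.
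Both the Rasmussen invariant and the genus can be read from such a diagram.
The proof uses no Khovanov homology computation, no Murasugi sums and no quasipositivity.
\end{abstract}

\maketitle

\section{Introduction}
A knot is called \emph{positive} when it can be drawn with positive crossings only.
Much is known about these knots.
They are strongly quasipositive by work of Rudolph \cite{Rudolph} and Nakamura \cite{Nakamura}, and Rasmussen \cite{Rasmussen} showed that they satisfy $s=2g_{4}=2g_{3}$.
Here $s$ is the Rasmussen invariant, $g_{4}$ is the smooth $4$-genus and $g_{3}$ is the $3$-genus.

A diagram with a single negative crossing is called \emph{almost positive}, and so is a non-positive knot that admits one.
Several features of positive knots survive this relaxation, such as the signs of the Conway coefficients (Cromwell \cite{Cromwell}) and of the signature (Przytycki and Taniyama \cite{PT}).
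Our purpose is to give a simpler proof that Rasmussen's equalities survive as well.

\begin{thm}[Tagami \cite{Tagami}]\label{main}
Every almost positive knot $K$ satisfies
\[
s(K)=2g_{4}(K)=2g_{3}(K).
\]
\end{thm}

The same argument gives the common value in terms of an almost positive diagram (Theorem~\ref{main2}).
Among the consequences drawn in \cite{Tagami} are that an almost positive knot is never homogeneous and never has $4$-genus one.

Call two crossings \emph{parallel} if they join the same pair of Seifert circles.
The earlier proofs use one method when no crossing is parallel to the negative one, and another method otherwise.
Tagami handles the first case by computing a Khovanov homology group and applying Lee's spectral sequence.
For the second he quotes a genus formula of Stoimenow \cite{Stoimenow}, whose proof rests on Gabai's theorem on Murasugi sums.
Abe and Tagami \cite{AT} and Collari \cite{Collari} treat links, again with Khovanov-type homology and Stoimenow's formula.
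Feller, Lewark and Lobb \cite{FLL} prove the stronger result that almost positive links are strongly quasipositive, by a separate induction in each case.
Ito \cite{Ito} treats the first case by a move of Murasugi and Przytycki \cite{MP}.

We derive both cases from a single lemma on \emph{layered} diagrams (Lemma~\ref{layered}), and we quote only three basic properties of $s$.
The closest earlier arguments are those of Ito and of Feller, Lewark and Lobb, and we take one idea from each.
From \cite{MP,Ito} we take the idea of rerouting a strand at the negative crossing.
There the strand is steered alongside the neighbouring Seifert circles and across their bands, in a direction that must match theirs.
Our route avoids the old crossings and needs no check of orientations: it exists because a disc is not separated by slits.
From \cite[Section~2]{FLL} we take the idea of leaving two parallel crossings of opposite sign unsmoothed.
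There the Seifert discs are then stacked by a rule that depends on their nesting and orientations.
We put one disc above the projection sphere and all the others below it.
Capping circles on either side of the sphere is familiar from state surfaces (see \cite{AK}), and smoothing a diagram with an overpass deleted appears in Turaev's work on knotoids \cite{Turaev}.
To our knowledge, the reduction of both cases to layered diagrams is new.

Section~\ref{prelim} fixes notation and lists the facts we use.
Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Seifert circles and the Rasmussen invariant}\label{prelim}
Diagrams are oriented and lie on a sphere $S^{2}$, which divides $S^{3}$ into an upper and a lower ball.
All smoothings respect the orientation.
We record a smoothed crossing by a \emph{chord}, a short arc joining the two resulting strands.
The chords are pairwise disjoint, and their interiors miss the smoothed diagram.
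Smoothing every crossing of a diagram $D$ gives its Seifert circles.
We write $O(D)$ for their number, $c(D)$ for the number of crossings and $w(D)$ for the writhe.
For a knot diagram, the genus $g_{3}(D)$ of the surface given by Seifert's algorithm satisfies
\[
2g_{3}(D)=c(D)-O(D)+1.
\]

We need three elementary facts about plane curves.
\begin{itemize}
\item[(a)] No chord joins a Seifert circle to itself.
Indeed, a chord lies to the left of one of its strands and to the right of the other.
\item[(b)] If two simple closed curves cross exactly twice, then the two crossings have opposite signs if and only if the same curve is on top at both.
Indeed, one curve passes the other once from left to right and once from right to left.
\item[(c)] Suppose that finitely many disjoint arcs in a disc each meet the boundary in at most one endpoint.
Then they do not separate the disc.
So any two boundary points not on these arcs are joined, through the interior, by an embedded arc that misses them.
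\end{itemize}

The following is all that we use about $s$.

\begin{thm}[{Rasmussen \cite[Theorem~1, Theorem~4 and its proof, Corollary~4.3]{Rasmussen}}]\label{ras}
Let $K$ be a knot.
\begin{enumerate}
\item $s(K)\leq 2g_{4}(K)\leq 2g_{3}(K)$.
\item If $D$ is a positive diagram of $K$, then $s(K)=c(D)-O(D)+1$.
\item Changing a negative crossing to a positive one raises $s$ by at most $2$.
\end{enumerate}
\end{thm}

It implies the slice-Bennequin inequality of Plamenevskaya \cite{Plamenevskaya} and Shumakovitch \cite{Shumakovitch}.

\begin{prop}\label{bennequin}
If $D$ is any diagram of a knot $K$, then $s(K)\geq w(D)-O(D)+1$.
\end{prop}

\begin{proof}
Let $D$ have $j$ negative crossings.
Changing them gives a positive diagram with $w(D)+2j$ crossings and $O(D)$ Seifert circles, and raises $s$ by at most $2j$.
Now apply Theorem~\ref{ras}(2).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
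We begin with a class of diagrams from which $s$ and $g_{3}$ can both be read.

\begin{defn}
A knot diagram is \emph{$(k,r)$-layered} if smoothing some $k$ of its positive crossings leaves $r$ simple closed curves $Z,C_{1},\dots,C_{r-1}$ such that
\begin{itemize}
\item the curves $C_{i}$ are pairwise disjoint, and
\item each $C_{i}$ either misses $Z$ or crosses it exactly twice, with $Z$ on top both times.
\end{itemize}
\end{defn}

\begin{lem}\label{layered}
If a knot $K$ has a $(k,r)$-layered diagram $D$, then
\[
s(K)=2g_{4}(K)=2g_{3}(K)=k-r+1.
\]
\end{lem}

\begin{proof}
By Theorem~\ref{ras}(1), it is enough to show that $2g_{3}(K)\leq k-r+1\leq s(K)$.

Place the curves on $S^{2}$, with $Z$ raised slightly near its crossings.
Cap $Z$ with a disc in the upper ball.
Since the $C_{i}$ are disjoint, we can cap them with disjoint discs in the lower ball.
The interiors of these $r$ discs miss $S^{2}$, so we can attach a thin half-twisted band along each of the $k$ chords to restore its crossing.
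As in Seifert's algorithm, the curves orient the discs, and this orientation extends over the bands because the smoothings were oriented.
The result is a Seifert surface for $K$ of Euler characteristic $r-k$.
Hence $2g_{3}(K)\leq k-r+1$.

By (b), the crossings of $Z$ with each $C_{i}$ cancel in the writhe, so $w(D)=k$.
Suppose that $m$ of the curves $C_{i}$ meet $Z$.
Smoothing one crossing on each of them merges them with $Z$, and leaves $r-m$ closed curves and $m$ crossings.
Each of the last $m$ smoothings adds at most one curve, so $O(D)\leq r$.
Proposition~\ref{bennequin} gives $s(K)\geq k-r+1$.
\end{proof}

It remains to find a layered diagram.
The two constructions are shown in Figure~\ref{fig}.
The values obtained below are those found by Tagami \cite{Tagami} for $s$ and by Stoimenow \cite{Stoimenow} for $g_{3}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
  chord/.style={densely dotted,thick},
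  over/.style={very thick,preaction={draw=white,line width=5pt}}]
\draw (-1.16,1.6) circle (0.45);
\draw (1.1,1.6) circle (0.45);
\draw[over] (0.2,-0.2) .. controls (0,-0.4) and (0.3,-1) .. (1.1,-1)
  .. controls (2.7,-1) and (2.3,1.9) .. (1.5,1.7)
  .. controls (1.1,1.6) and (0.9,1.3) .. (-0.2,0.2);
\draw[very thick] (-0.2,0.2) .. controls (-0.9,0.9) and (-1.6,0.6) .. (-1.6,0)
  .. controls (-1.6,-0.6) and (-0.8,-0.8) .. (0,0)
  .. controls (0.8,0.8) and (1.6,0.6) .. (1.6,0)
  .. controls (1.6,-0.6) and (0.9,-0.9) .. (0.2,-0.2);
\fill (-0.2,0.2) circle (0.06);
\fill (0.2,-0.2) circle (0.06);
\draw[chord] (-1.16,0.59)--(-1.16,1.15);
\draw[chord] (1.1,0.525)--(1.1,1.15);
\draw[chord] (-0.736,1.75)--(0.676,1.75);
\draw[chord] (-0.736,1.45)--(0.676,1.45);
\node at (-1.85,0) {$\sigma$};
\node at (2.45,0.4) {$\alpha$};
\begin{scope}[xshift=5.8cm]
\draw (0.5,0.4) circle (1);
\draw[over] (-0.5,0.4) circle (1);
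\draw (-1,0.4) circle (0.2);
\draw[chord] (-1.5,0.4)--(-1.2,0.4);
\draw[chord] (-0.8,0.4)--(-0.5,0.4);
\draw[chord] (-0.454,0.7)--(0.454,0.7);
\draw[chord] (-0.454,0.1)--(0.454,0.1);
\node at (0,1.6) {$p$};
\node at (0,-0.8) {$q$};
\node at (-1.55,1.15) {$Z$};
\end{scope}
\end{tikzpicture}
\caption{Case (1) on the left and case (2) on the right. The curve $Z$ is thick and the chords are dotted.}
\label{fig}
\end{figure}

\begin{thm}\label{main2}
Let $D$ be a diagram of a knot $K$ whose only negative crossing is $p$.
\begin{enumerate}
\item If no other crossing is parallel to $p$, then
\[
s(K)=2g_{4}(K)=2g_{3}(K)=2g_{3}(D).
\]
\item If some other crossing is parallel to $p$, then
\[
s(K)=2g_{4}(K)=2g_{3}(K)=2g_{3}(D)-2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $c=c(D)$ and $O=O(D)$, and let $A$ and $B$ be the Seifert circles joined by $p$.

(1) Smooth the $c-1$ positive crossings and delete a short overpass at $p$.
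Then $A$ and $B$ become a single embedded arc $\sigma$, and the other $O-2$ Seifert circles are unchanged.
By (a) and the hypothesis, no chord has both ends on $\sigma$.
Apply (c) to the disc obtained by cutting $S^{2}$ along $\sigma$.
It gives an embedded arc $\alpha$ which joins the ends of $\sigma$, misses the rest of $\sigma$, and misses all chords.
We always take $\alpha$ transverse to the circles.

We next make $\alpha$ meet each circle at most twice.
Each circle bounds a disc in $S^{2}$ that misses $\sigma$.
Number the circles $C_{1},\dots,C_{O-2}$ by decreasing area of these discs $\Delta_{1},\dots,\Delta_{O-2}$, so that $\Delta_{i}$ misses $C_{j}$ for $j<i$.
For $i=1,\dots,O-2$ in turn, if $\alpha$ meets $C_{i}$, replace the part of $\alpha$ between its first and last points on $C_{i}$ by an arc inside $\Delta_{i}$ that misses the chords.
Such an arc exists by (a) and (c).
This step keeps $\alpha$ embedded and adds no intersections with earlier circles.
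The ends of $\alpha$ lie outside every $\Delta_{i}$, so finally $\alpha$ meets each $C_{i}$ in zero or two points.

Let $D'$ be $D$ with the overpass at $p$ replaced by $\alpha$, drawn over everything it meets.
The old and new overpasses are unknotted arcs with the same ends, lying above the rest of the knot, so $D'$ is again a diagram of $K$.
Smoothing the $c-1$ crossings that $D'$ inherits from $D$ leaves the simple closed curve $Z=\sigma\cup\alpha$ and the circles $C_{i}$.
Thus $D'$ is $(c-1,O-1)$-layered.
Lemma~\ref{layered} gives the common value $c-O+1=2g_{3}(D)$.

(2) Let $q$ be a positive crossing parallel to $p$, and smooth the $c-2$ crossings other than $p$ and $q$.
In place of $A$ and $B$ we get two simple closed curves.
One follows $A$ from $p$ to $q$ and returns along $B$, and the other follows $B$ from $p$ to $q$ and returns along $A$.
They cross only at $p$ and $q$, and they miss the other $O-2$ Seifert circles.
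Since $p$ and $q$ have opposite signs, (b) shows that one of the two curves is on top at both.
Taking it as $Z$, we see that $D$ itself is $(c-2,O)$-layered.
Lemma~\ref{layered} gives the common value $c-O-1=2g_{3}(D)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{main2} to an almost positive diagram of $K$.
\end{proof}

\begin{rem}
The proof applies unchanged to any knot invariant with the three properties of Theorem~\ref{ras}.
One example is twice the Ozsv\'ath--Szab\'o invariant $\tau$ (see \cite{Livingston}).
This extension also follows from \cite{FLL}.
\end{rem}

\begin{rem}
The constructions above do not use that $K$ has one component.
For any link with an almost positive diagram, they give a diagram $D'$ and a Seifert surface $F$ with $-\chi(F)\leq w(D')-O(D')$.
Since $D'$ can be turned into a closed braid without changing $w$ or $O$ \cite{Yamada}, Bennequin's inequality is sharp for the link.
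A recent preprint of Iida and Suzuki \cite{IS} shows that this property is equivalent to strong quasipositivity.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AT} T.~Abe and K.~Tagami, \emph{Characterization of positive links and the $s$-invariant for links}, Canad. J. Math. \textbf{69} (2017), 1201--1218.
\bibitem{AK} C.~Adams and T.~Kindred, \emph{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. \textbf{13} (2013), 2967--3007.
\bibitem{Collari} C.~Collari, \emph{A Bennequin-type inequality and combinatorial bounds}, arXiv:1707.03424.
\bibitem{Cromwell} P.~R.~Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989), 535--552.
\bibitem{FLL} P.~Feller, L.~Lewark and A.~Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510.
\bibitem{IS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.
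\bibitem{Ito} T.~Ito, \emph{Successively almost positive links}, arXiv:2111.14361.
\bibitem{Livingston} C.~Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.
\bibitem{MP} K.~Murasugi and J.~H.~Przytycki, \emph{An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.
\bibitem{Nakamura} T.~Nakamura, \emph{Four-genus and unknotting number of positive knots and links}, Osaka J. Math. \textbf{37} (2000), 441--451.
\bibitem{Plamenevskaya} O.~Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. \textbf{13} (2006), 571--586.
\bibitem{PT} J.~H.~Przytycki and K.~Taniyama, \emph{Almost positive links have negative signature}, J. Knot Theory Ramifications \textbf{19} (2010), 187--289.
\bibitem{Rasmussen} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.
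\bibitem{Rudolph} L.~Rudolph, \emph{Positive links are strongly quasipositive}, Geom. Topol. Monogr. \textbf{2} (1999), 555--562.
\bibitem{Shumakovitch} A.~N.~Shumakovitch, \emph{Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots}, J. Knot Theory Ramifications \textbf{16} (2007), 1403--1412.
\bibitem{Stoimenow} A.~Stoimenow, \emph{On polynomials and surfaces of variously positive links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509.
\bibitem{Tagami} K.~Tagami, \emph{The Rasmussen invariant, four-genus and three-genus of an almost positive knot are equal}, Canad. Math. Bull. \textbf{57} (2014), 431--438; arXiv:1411.2209.
\bibitem{Turaev} V.~Turaev, \emph{Knotoids}, Osaka J. Math. \textbf{49} (2012), 195--223.
\bibitem{Yamada} S.~Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), 347--356.
\end{thebibliography}

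\end{document}
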